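\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\q}{\mathfrak q}
\newcommand{\tr}{\mathfrak t}
\newcommand{\lab}{\mathfrak l}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\title{Extremal Volumes of Balls in Random Quadrangulations\\ of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine to first order the volumes of the largest and of the smallest ball of radius $r$ in a uniform bipartite quadrangulation with $n$ faces and fixed genus $g\ge0$. The formulas are explicit and hold simultaneously for all radii $1\le r\ll n^{1/4}$. In the scaling limit, they turn the statement that the dimension is $4$ into an exact uniform law: almost surely, as $\rho\to0$, the extremal volumes of the balls of radius $\rho$ of the Brownian surface are equivalent to
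$$\frac{2048\,\pi^2}{3\,\Gamma(1/4)^8}\;\rho^4\log\frac1\rho\qquad\text{and}\qquad\frac{27}{512}\;\rho^4\Big(\log\frac1\rho\Big)^{-3}.$$
We also compute the Hausdorff dimensions of the sets of thick and of thin points.

\medskip\noindent\textbf{Key words:} random map, labeled tree, Brownian surface, volume growth, thick point.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $\q_n$ be uniform in the set $\Q_n$ of rooted bipartite quadrangulations of genus $g$ with $n$ faces. Bettinelli \cite{Bet} proved that $\q_n$, with distances divided by $n^{1/4}$, converges along subsequences, and that every limit has Hausdorff dimension $4$. This extended a planar theorem of Le~Gall \cite{LG07}. The convergence is now fully understood: subsequences were removed by Le~Gall \cite{LG13} and Miermont \cite{Mi13} for $g=0$, and by Bettinelli and Miermont \cite{BM} in all genera. The limit is called the Brownian surface of genus $g$.

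Our subject is the assertion on dimension, which expresses that a ball of radius $r$ has volume roughly $r^4$. Its refinements have mostly concerned the sphere. Le~Gall \cite{LG22} identified the volume measure with a multiple of the Hausdorff measure of gauge $\rho^4\log\log(1/\rho)$, by bounding all the moments of the volume of a typical ball. For arbitrary centers, he had obtained the bound $\rho^{4-\eps}$ in \cite[Corollary~6.2]{LG10}. Andres, Kajino, Kavvadias and Miller \cite[Theorem~4.1]{AKKM} then showed that all balls have volume $\rho^4$ up to powers of $\log(1/\rho)$. At the opposite end of the range of scales, Gao and Wormald \cite{GW} found the maximal vertex degree of random planar maps.

We obtain the exact size of the extremal balls, constants included, in every genus and at every scale between these two ends. Most of these scales are invisible in the Gromov--Hausdorff limit. To our knowledge, the results are new for $g=0$ as well.

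\subsection{Main results}

The genus $g\ge0$ is fixed. We write $B(x,r)$ for the closed ball and, in a quadrangulation, we set $\vol(x,r):=|B(x,r)|-1$. This is the number of vertices other than $x$ within distance $r$ of $x$.

Two deterministic objects enter the statement. First, for $w\ge1$, let
\begin{equation}\label{rec}
u_{-1}=u_0=0,\qquad u_{j+1}-2u_j+u_{j-1}=3\,\frac{u_j^2+w-1}{1-u_j}\quad\text{as long as }u_j<1.
\end{equation}
For each $r\ge1$, exactly one $w>1$ gives $u_r=1$. We denote this algebraic number by $e^{\beta_r}$. For instance, $e^{\beta_1}=4/3$ and $e^{\beta_2}=(1+\sqrt5)/3$. We will see that
\begin{equation}\label{beta}
r^4\beta_r\xrightarrow[r\to\infty]{}\beta_*:=\frac{\Gamma(1/4)^8}{192\,\pi^2}.
\end{equation}
Second, for $\kappa>0$ and $a>0$, let
$$\vartheta(\kappa):=\log\frac{(\cosh\kappa+2)^2}{3\,(2\cosh\kappa+1)},\qquad\varphi(a):=\sup_{\kappa>0}\frac{\kappa-a}{\vartheta(\kappa)}.$$
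We have $\vartheta'>0$, $\vartheta(\kappa)\sim\kappa^4/36$ at $0$, $\vartheta'\to1$ at infinity, and $\vartheta(\kappa)\ge\kappa-\log12$. Hence $\varphi$ is convex, continuous and nonincreasing, and
\begin{equation}\label{phi}
\varphi(a)=1\ \text{ for }a\ge\log12,\qquad\varphi(a)\sim\frac{243}{64}\,a^{-3}\ \text{ as }a\to0.
\end{equation}
Finally, we set
$$v^+(r,t):=\frac t{\beta_r},\qquad v^-(r,t):=r\,\varphi\Big(\frac tr\Big),\qquad L=L(n,r):=\log\frac n{r^4}.$$

\begin{thm}\label{main}
For every $\eps>0$, there is $\delta>0$ such that the following holds for all large $n$ with probability at least $1-\eps$. For every integer $1\le r\le\delta n^{1/4}$,
$$\left|\frac{\max_x\vol(x,r)}{v^+(r,L)}-1\right|\le\eps\qquad\text{and}\qquad\left|\frac{\min_x\vol(x,r)}{v^-(r,L)}-1\right|\le\eps,$$
where $x$ ranges over the vertices of $\q_n$.
\end{thm}

Thus the largest volume is equivalent to $r^4L/\beta_*$ as soon as $r\to\infty$. The smallest one is equivalent to $r$ up to the radius $\log n/\log12$, and to $\frac{243}{64}r^4L^{-3}$ when $r\gg\log n$. The function $\varphi$ describes the transition between these regimes. We do not address fluctuations.

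Let $(S,d,\mu)$ be the Brownian surface of genus $g$ and unit area, normalized as in \eqref{ghp} below, and let
$$h_+(\rho):=\frac{2048\,\pi^2}{3\,\Gamma(1/4)^8}\;\rho^4\log\frac1\rho,\qquad h_-(\rho):=\frac{27}{512}\;\rho^4\Big(\log\frac1\rho\Big)^{-3}.$$

\begin{thm}\label{cont}
Almost surely,
\begin{equation}\label{levy}
\lim_{\rho\to0}\ \sup_{x\in S}\frac{\mu(B(x,\rho))}{h_+(\rho)}=\lim_{\rho\to0}\ \inf_{x\in S}\frac{\mu(B(x,\rho))}{h_-(\rho)}=1.
\end{equation}
Moreover, for $0<\alpha<1$, each of the sets
$$\Big\{x:\ \limsup_{\rho\to0}\frac{\mu(B(x,\rho))}{h_+(\rho)}\ge\alpha\Big\}\qquad\text{and}\qquad\Big\{x:\ \liminf_{\rho\to0}\frac{\mu(B(x,\rho))}{h_-(\rho)}\le\alpha^{-3}\Big\}$$
almost surely has Hausdorff dimension $4(1-\alpha)$.
\end{thm}

The equality $\dim_HS=4$ of \cite{Bet} follows at once from \eqref{levy}. The form of Theorem~\ref{cont} is inspired by the results of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} on the occupation measure of Brownian motion.

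Section~\ref{sbij} recalls the coding by $g$-trees, and Section~\ref{strees} studies trees weighted by their number of low labels. We bound the number of exceptional balls in Section~\ref{sup} and construct such balls in Section~\ref{slow}. The theorems are proved in Section~\ref{sproof}. The computation of $\beta_*$, which does not depend on the rest, is left to Section~\ref{sbeta}.

Throughout, $N:=n^{1/4}$. The constants $c,C>0$ may depend on $g$ and on parameters that have been fixed, but never on $n$, $r$ or $t$.

\section{The Chapuy--Marcus--Schaeffer bijection}\label{sbij}

\subsection{Known results}

A $g$-tree is a one-face map of genus $g$. It is \textbf{labeled} if its vertices carry integers $\lab(v)$ that differ by at most $1$ along edges. Add to such a map a vertex $v_\bullet$ of label $\min\lab-1$. Join each corner to its \emph{successor}, which is the next corner of smaller label in cyclic facial order, or $v_\bullet$ if there is none. These arcs form a bipartite quadrangulation, which is rooted at the arc leaving the root corner, with either orientation.

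By \cite{CMS}, this is a bijection between rooted labeled $g$-trees with $n$ edges (up to a shift of labels) together with a sign, and pairs $(\q,v_\bullet)$ with $\q\in\Q_n$. If $\tr(0),\dots,\tr(2n)$ are the vertices in facial order, then (see \cite[Section~2]{Bet})
\begin{equation}\label{dist}
d_\q(v_\bullet,v)=\lab(v)-\lab(v_\bullet),\qquad d_\q(\tr(i),\tr(j))\le\lab(\tr(i))+\lab(\tr(j))-2\min_{i\le k\le j}\lab(\tr(k))+2.
\end{equation}
We let $\tr_n$ be the labeled $g$-tree that codes $\q_n$ with a uniform distinguished vertex. We will use the following facts.

\begin{enumerate}
\item[(a)] $|\Q_n|\sim t_g\,12^nN^{10g-10}$ for some $t_g>0$ \cite{CMS}.

\item[(b)] For $g\ge1$, the facial sequence of $\tr_n$ splits cyclically into the contours of at most $12g-6$ forests. Given its numbers $\sigma$ of trees and $m$ of tree edges, each forest is uniform, with independent uniform label increments on its tree edges. Let $\Sigma_A$ be the event that all the forests satisfy $2m+\sigma\ge n/A$ and $\sigma\le A\sqrt n$. Then $\liminf_n\PP(\Sigma_A)\to1$ as $A\to\infty$ \cite[Sections~3--5]{Bet}. For $g=0$, the same holds with one forest and $\sigma=1$.

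\item[(c)] For $a<1/4$, the $a$-H\"older norms of the interpolated processes $s\mapsto N^{-1}\lab(\tr_n(2ns))$ are tight (\cite[Section~5]{Bet}, and \cite{LG07} for $g=0$).

\item[(d)] With $\gamma:=(8/9)^{1/4}$,
\begin{equation}\label{ghp}
\Big(V(\q_n),\ \frac{d_{\q_n}}{\gamma N},\ \frac1n\sum_v\delta_v\Big)\xrightarrow[n\to\infty]{(d)}(S,d,\mu)
\end{equation}
for the Gromov--Hausdorff--Prokhorov topology \cite[Theorem~1.1]{BM}, and $\mu$ has no atom \cite[Theorem~3]{Mi09}.
\end{enumerate}

For $A\ge1$, let $\Omega_A$ be the event that $\q_n$ has diameter at most $AN$ and that no ball of radius $N/A$ contains more than half of the vertices. By (d), $\liminf_n\PP(\Omega_A)\to1$ as $A\to\infty$.

\subsection{Balls inside a subtree}

Let $\tau$ be a labeled plane tree and $\q(\tau)$ the pointed planar quadrangulation that it codes. A vertex $x$ of $\q(\tau)$ is \textbf{$r$-sheltered} if $B(x,r)$ meets no geodesic from the root vertex of $\tau$ to $v_\bullet$. We say that $\tau$ \textbf{occurs} in $\tr_n$ if its contour, with its label increments, is a segment of the contour of one of the forests. The next lemma is a form of the cutting along geodesics used in \cite{LG13,BM}.

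\begin{lem}\label{local}
If $\tau$ occurs in $\tr_n$ and $x$ is $r$-sheltered in $\q(\tau)$, then $B(x,r)$ is the same set of vertices in $\q(\tau)$ and in $\q_n$.
\end{lem}

\begin{proof}
Call a corner of $\tau$ a record if no earlier corner, or no later corner, has a smaller label. In $\q(\tau)$, the iterated successors of the root corner form a geodesic to $v_\bullet$, which passes through the first corner of each label below the root label. The successor of a record lies on this geodesic. Therefore $B(x,r-1)$ contains neither $v_\bullet$ nor any vertex having a record corner.

A corner that is not a record lies between two corners of $\tau$ with smaller labels. The arc leaving it and the arcs reaching it are then the same in both maps. So the vertices of $B(x,r-1)$ have the same neighbors in both maps.
\end{proof}

\section{Weighted trees}\label{strees}

\subsection{Preliminaries}

Let $|\tau|$ be the number of edges of $\tau$. Summing over labeled plane trees with a given root label,
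$$T(\xi):=\sum_\tau(\xi/12)^{|\tau|}=\frac2{1+\sqrt{1-\xi}},\qquad|\xi|\le1.$$
Thus $\bP(\tau):=\frac12\,12^{-|\tau|}$ is a probability. It is the law of a critical geometric Galton--Watson tree with uniform label increments, and
\begin{equation}\label{size}
\bE\big[|\tau|\wedge m\big]\le C\sqrt m.
\end{equation}
Let $\xi=e^{-\vartheta(\kappa)}$. By a formula of Bouttier, Di Francesco and Guitter \cite{BDG}, the trees with root label $p$ that contain a label $0$ contribute
\begin{equation}\label{bdg}
T(\xi)\,e^{-\kappa p}\,\frac{(1-e^{-\kappa})(1-e^{-2\kappa})}{(1-e^{-(p+1)\kappa})(1-e^{-(p+2)\kappa})}
\end{equation}
to $T(\xi)$. In particular, their $\bP$-probability is $\bar U_p$, where, for real $p\ge0$,
$$\bar U_p:=\frac2{(p+1)(p+2)},\qquad\bar R_p:=2(1-\bar U_p).$$

Fix $r\ge1$ and $w>0$. Let $V(\tau)$ be the number of vertices with label at most $r$, and set
$$R_\ell=R_\ell(w):=\sum_\tau12^{-|\tau|}\,w^{V(\tau)},$$
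where the sum is over trees with positive labels and root label $\ell$. Then $R_0=0$ and $R_\ell(1)=\bar R_\ell$. Put $w_\ell:=w$ for $\ell\le r$ and $w_\ell:=1$ for $\ell>r$. When the sums are finite, decomposing at the root gives
\begin{equation}\label{eqR}
R_\ell\Big(1-\frac{R_{\ell-1}+R_\ell+R_{\ell+1}}{12}\Big)=w_\ell,\qquad\ell\ge1.
\end{equation}
With $R_\ell=2(1-U_\ell)$ and $\Delta U_\ell:=U_{\ell+1}-2U_\ell+U_{\ell-1}$, this reads
\begin{equation}\label{eqU}
(1-U_\ell)\,\Delta U_\ell=3\,(U_\ell^2+w_\ell-1).
\end{equation}
For every real $s\ge0$, the sequence $(\bar R_{\ell+s})$ solves \eqref{eqR} with $w=1$. We will use two comparison principles.

\begin{enumerate}
\item[(C1)] If $\tilde R\ge0$ satisfies \eqref{eqR}, equivalently \eqref{eqU}, with ``$\ge$'' for all $\ell>k$, and if $\tilde R_k\ge R_k$, then $\tilde R_\ell\ge R_\ell$ for all $\ell\ge k$. This follows by induction on the height of the trees.

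\item[(C2)] Suppose that $\Delta x_j\ge f(x_j)$ and $\Delta y_j\le f(y_j)$ with $f$ nondecreasing. If $x_j\ge y_j$ and $x_j-x_{j-1}\ge y_j-y_{j-1}$ at some index, then both inequalities hold at all later indices.
\end{enumerate}
The right-hand side of \eqref{rec} is increasing in $u_j\in[0,1)$ and in $w$, so (C2) applies to it.

\subsection{Bounds on the generating functions}

\begin{lem}\label{plus}
Let $1\le w\le e^{\beta_r}$. Then $R_\ell\le2$ for all $\ell$, and $U_\ell\le\sqrt{e^{\beta_r}-w}$ for $\ell\ge r$. If $w=e^{(1-\eta)\beta_r}$ with $0<\eta<1$, then also $R_\ell\le\bar R_{\ell+s}$ for $\ell\ge r$, where $s:=(r+2)/\sqrt\eta$.
\end{lem}

\begin{proof}
Let $(u_j)$ be the sequence \eqref{rec} with parameter $e^{\beta_r}$, extended by $0$ to negative indices. Applying (C1) to $2(1-u_{r-\ell})$ with $k=0$ gives $R_\ell\le2$.

By \eqref{eqU}, the bounded sequence $(U_\ell)_{\ell\ge r}$ is convex, hence nonincreasing. Let $b:=U_r$ and $x_j:=U_{r-j}-b$. Then $x_0=0\ge x_{-1}$ and $x$ is convex, so $x_j\ge0$ for $j\ge0$. For $0\le j<r$,
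$$\Delta x_j=3\,\frac{(x_j+b)^2+w-1}{1-x_j-b}\ge3\,\frac{x_j^2+(b^2+w)-1}{1-x_j}.$$
If $b^2+w>e^{\beta_r}$, then (C2) gives $x_r\ge u_r=1$, whereas $x_r=1-b<1$. This proves the second claim.

Finally, $R_r$ is a convex function of $\log w$, equal to $\bar R_r$ at $0$ and at most $2$ at $\beta_r$. At $(1-\eta)\beta_r$, we get $U_r\ge\eta\,\bar U_r\ge\bar U_{r+s}$. We conclude by (C1) with $k=r$.
\end{proof}

\begin{lem}\label{minus}
Fix $\eta\in(0,1)$ and $\kappa_1>0$, and let $w=e^{-\vartheta(\kappa)}$ with $0<\kappa\le\kappa_1$. Then $R_\ell\le w_\ell\bar R_\ell$ for all $\ell$. If $\kappa r$ is large enough in terms of $\eta$ and $\kappa_1$, then
$$\frac{R_\ell^2}{12\,w}\le\frac1{1+2\cosh((1-\eta)\kappa)}\qquad\text{for }\ell\le(1-\eta)r.$$
\end{lem}

\begin{proof}
The first claim holds because $w\le1$. Write $w=1-\chi^2$, so that $\chi=(\cosh\kappa-1)/(\cosh\kappa+2)$ is of order $\kappa^2$. Let $\tilde U_\ell:=\chi\,\big(1-e^{-\sqrt\chi\,(r-\ell)}\big)_+$. For $\ell\ge r$, we have $\tilde U_\ell=0$ and $\Delta\tilde U_\ell\ge0$. For $\ell<r$,
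$$(1-\tilde U_\ell)\,\Delta\tilde U_\ell\ge-2(\cosh\sqrt\chi-1)(\chi-\tilde U_\ell)\ge-3\chi\,(\chi-\tilde U_\ell)\ge3\,(\tilde U_\ell^2-\chi^2).$$
So $R_\ell\le2(1-\tilde U_\ell)$ by (C1). Since $(1-\chi)^2/(3w)=1/(1+2\cosh\kappa)$, we obtain, for $\ell\le(1-\eta)r$,
$$\frac{R_\ell^2}{12\,w}\le\frac{1+C\kappa^2e^{-c\kappa r}}{1+2\cosh\kappa}.$$
It remains to note that $1+2\cosh\kappa\ge(1+c\kappa^2)\big(1+2\cosh((1-\eta)\kappa)\big)$.
\end{proof}

\section{Decomposition of a marked $g$-tree}\label{sup}

\subsection{An exponential moment}

For $1\le k\le r$, define
$$Y(r,k,w):=\sum_{(x,y,i)}w^{\vol(x,r-i)},$$
where the sum is over vertices $x\ne y$ of $\q_n$ and integers $i\ge0$ such that $i+d_{\q_n}(x,y)\le k$. The integer $i$ plays the role of the delays of \cite{Mi09}. We estimate $Y$ with a marked version of the scheme decomposition of \cite{CMS,Bet}.

\begin{prop}\label{moment}
Fix $A\ge1$, $\eta\in(0,1)$ and $\kappa_1>0$. For $1\le k\le r\le N/(8A)$,
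$$\EE\big[\un_{\Omega_A}Y(r,k,w)\big]\le C\,n\,r^5\times\begin{cases}1&\text{if }w=e^{(1-\eta)\beta_r},\\ e^{-(1-\eta)\kappa\,((1-\eta)r-k)}&\text{if }w=e^{-\vartheta(\kappa)},\ 0<\kappa\le\kappa_1.\end{cases}$$
\end{prop}

\begin{proof}
Let $\Phi$ denote the last factor.

\smallskip
1) Given $(x,y,i)$, there are on $\Omega_A$ at least $cn$ vertices $z$ with $d_{\q_n}(x,z)>N/A$. Mark one of them, and code $(\q_n,x)$ by its $g$-tree, with labels $i+d_{\q_n}(x,\cdot)$. These labels lie in $[1,2AN]$ and determine $i$. Exactly $\vol(x,r-i)$ vertices have a label at most $r$.

Repeatedly delete the vertices of degree one other than $y$ and $z$, and call the result the \emph{core}. Its \emph{nodes} are $y$, $z$ and its vertices of degree at least $3$. They are linked by chains. By Euler's formula, there are at most $4g+2$ nodes, so finitely many maps arise when chains are replaced by edges. The $g$-tree is recovered by grafting a plane tree in each corner of the core. We reroot it at a half-edge of the core leaving $z$, an operation that is at most $2n$-to-one.

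Consider all such rooted $g$-trees with positive labels, of any size, in which $\lab(y)\le k$, $\lab(z)>N/A$, and all nodes have labels at most $2AN$. Let $F(\xi)$ be their generating function, with a weight $\xi/12$ per edge and $w$ per vertex of label at most $r$. By (a),
\begin{equation}\label{cauchy}
\EE[\un_{\Omega_A}Y]\le\frac{C\,12^n}{|\Q_n|}\,[\xi^n]F(\xi)\le C\,N^{10-10g}\int_{-\pi}^\pi|F(e^{\mathrm i\omega})|\,d\omega.
\end{equation}
The bounds below show in particular that $F(1)<\infty$.

\smallskip
2) Fix $\xi=e^{\mathrm i\omega}$. Let $R_\ell(w,\xi)$ be the sum $R_\ell(w)$ with an extra factor $\xi^{|\tau|}$. It does not vanish, by the analog of \eqref{eqR}. Set $W_\ell:=|R_\ell(w,\xi)|/\sqrt{w_\ell}$, so that $0<W_\ell\le2$ by Lemmas~\ref{plus} and~\ref{minus}. Once the grafted trees are summed, a core vertex of degree $j$ and label $\ell$ contributes $W_\ell^{\,j}w_\ell^{1-j/2}$ in modulus. Up to a bounded factor coming from the nodes, the weight of a core is therefore the product of $W_aW_b/12\le1/3$ over its edges, where $a$, $b$ are the labels at the ends of the edge.

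Give this weight to the steps of Motzkin paths on the positive integers. Let $G(a,b)$ be the total weight of the paths from $a$ to $b$. For $a\ge b$, let $h(a,b)\le1$ be the weight of those that visit $b$ only at their last time. Splitting at first visits shows that $h(a,b)=H(a)/H(b)$, where $H:=h(\cdot,1)$ is nonincreasing. The simple Motzkin walk started at $b$ visits $b$ on average $3b$ times before hitting $0$. Hence
$$G(a,b)\le3\,(a\wedge b)\,\frac{H(a\vee b)}{H(a\wedge b)}.$$
For $a,b$ ranging in $[1,2AN]$, this gives
$$G(a,b)\le CN,\qquad\sum_bG(a,b)\le CN^2,$$
$$\sum_{b\le k}G(a,b)\le3k^2\,\frac{H(a)}{H(k)},\qquad\sum_bG(a,b)H(b)\le CN^2H(a).$$
Choose a spanning tree of the graph of nodes and chains. Use the first bound for the $2g$ chains outside it. Use the second one to sum, from the leaves inward, over the labels of the nodes that are off the path from $y$ to $z$. Then sum along this path, with the third bound for $y$ and the fourth one for the inner nodes. As there are at most $4g$ nodes besides $y$ and $z$,
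\begin{equation}\label{Fb}
|F(\xi)|\le C\,r^2\,N^{10g+1}\max_{a>N/A}h(a,k).
\end{equation}

\smallskip
3) Let $a':=\lfloor N/(2A)\rfloor\ge4r$. We bound the three factors of $h(a,k)=h(a,a')\,h(a',r)\,h(r,k)$.

For $\ell\ge a'$, the trees whose labels all exceed $r$ contribute equally to $R_\ell(w,\xi)$ and to $T(\xi)$. In either sum, the other trees have total weight at most $2-\bar R_{\ell-r}$. Thus
$$W_\ell\le|T(\xi)|+CN^{-2}\le2-c\sqrt{|\omega|}+CN^{-2}.$$
When $N^4|\omega|$ is large, the function $\ell\mapsto e^{-c'|\omega|^{1/4}\ell}$ is then superharmonic above $a'$ for our step weights, provided $c'$ is small. So $h(a,a')\le Ce^{-cN|\omega|^{1/4}}$ for all $\omega$.

For $\ell\ge r$, we have $W_\ell\le\bar R_{\ell+s}$ with $0\le s\le Cr$. Differentiating in $s$ the equation \eqref{eqR} for $(\bar R_{\ell+s})$ shows that $\ell\mapsto\psi(\ell+s)$ is harmonic above $r$ for the step weights $\bar R_{\ell+s}\bar R_{\ell'+s}/12$, where
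$$\psi(p):=\frac{d}{dp}\log\bar R_p=\frac{2\,(2p+3)}{p(p+1)(p+2)(p+3)}.$$
Hence $h(a',r)\le\psi(a'+s)/\psi(r+s)\le C(r/N)^3$.

Finally, we claim that $h(r,k)\le C\Phi$. Since $h\le1$, we need only consider $w=e^{-\vartheta(\kappa)}$ with $\kappa r$ large and $k<r_1:=\lfloor(1-\eta)r\rfloor-1$. By Lemma~\ref{minus}, the function $\ell\mapsto\cosh\big((1-\eta)\kappa\,(r_1-\ell)_+\big)$ is then superharmonic. So $h(r,k)\le1/\cosh((1-\eta)\kappa(r_1-k))\le C\Phi$.

Altogether, \eqref{Fb} becomes $|F(e^{\mathrm i\omega})|\le Cr^5N^{10g-2}\,\Phi\,e^{-cN|\omega|^{1/4}}$. Integrating in $\omega$ gives a factor $CN^{-4}$, and the right-hand side of \eqref{cauchy} is at most $CN^4r^5\Phi$.
\end{proof}

\subsection{The number of exceptional balls}

Let $\cN^+(r,v)$ be the largest number of vertices at mutual distances greater than $r$ that all satisfy $\vol(x,r)\ge v$. Define $\cN^-(r,v)$ in the same way with $\vol(x,r)\le v$.

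\begin{prop}\label{upper}
Fix $A\ge1$ and $\eps\in(0,1)$. For $1\le r\le N/(16A)$ and $t\ge1$,
$$\EE\Big[\un_{\Omega_A}\Big(\cN^+\big(r,v^+(r,t)\big)+\cN^-\big(r,(1-\eps)\,v^-(r,t)\big)\Big)\Big]\le C\,\frac n{r^4}\,e^{-(1-\eps)t}.$$
\end{prop}

\begin{proof}
All expectations are restricted to $\Omega_A$, on which $\vol(x,r)\ge r$ for every $x$. By the number of centers having a property, we mean the largest number of such vertices at mutual distances greater than $r$. Let $0<\eta\le1/8$ and $j:=\lfloor\eta r/3\rfloor$.

\smallskip
1) Assume that $j\ge1$. Suppose that $\vol(x,r)\le v$ and $\vol(x,j)\ge b$. Every triple $(x',y,i)$ with $x'\ne y$ in $B(x,j)$ and $0\le i\le j$ contributes at least $w^v$ to $Y(r-j,3j,w)$ when $w<1$. Distinct centers give distinct triples. By Proposition~\ref{moment}, the expected number of such centers is at most
\begin{equation}\label{two}
C\,n\,r^4\,b^{-2}\exp\big(\vartheta(\kappa)\,v-(1-4\eta)\,\kappa r\big),\qquad0<\kappa\le\kappa_1.
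\end{equation}

\smallskip
2) We deduce the rough bound
\begin{equation}\label{rough}
E(r,t):=\frac{r^4}n\,\EE\big[\un_{\Omega_A}\,\cN^-(r,r^4t^{-3})\big]\le Ce^{-ct}.
\end{equation}
As $E(r,t)=0$ for $t>r$, this is clear when $r<24$. Let $r\ge24$, $t\le r$ and $\eta=1/8$. Split the centers according to whether $\vol(x,j)\le b:=j^4(2t)^{-3}$ or not. For those of the second kind, use \eqref{two} with $\kappa=c_0t/r$ and $c_0$ small, recalling that $\vartheta(\kappa)\le C\kappa^4$. We get $E(r,t)\le Ce^{-ct}+C\,E(j,2t)$. Iterating gives $E(r,t)\le\sum_{i\ge0}C^{i+1}e^{-c2^it}$, which proves \eqref{rough}.

From now on, $\eta$ is small in terms of $\eps$. If $j\ge1$, the expected number of centers with $\vol(x,j)\le j^4t^{-6}$ is at most $Cnr^{-4}e^{-ct^2}$ by \eqref{rough}. We may discard them.

\smallskip
3) Let $v:=(1-\eps)v^-(r,t)$. We may assume that $v\ge r$, which forces $t<r\log12$. If $j=0$, then $r$ and $t$ are bounded and there is nothing to prove. Otherwise, let $v':=v/(1-4\eta)<v^-(r,t)$. By the definition of $\varphi$, some $\kappa>0$ satisfies $\kappa r-\vartheta(\kappa)v'>t$. In particular $\vartheta(\kappa)<(1-4\eta)\kappa$, so $\kappa$ is bounded in terms of $\eta$. With $b=j^4t^{-6}$, the quantity \eqref{two} is at most $Cnr^{-4}t^{12}e^{-(1-4\eta)t}$. This settles the case of $\cN^-$.

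\smallskip
4) Let $v:=v^+(r,t)\ge cr^4$, $r':=r+2j$ and $w:=e^{(1-\eta)\beta_{r'}}$. Suppose that $\vol(x,r)\ge v$. Every triple $(x',y,i)$ with $x'\in B(x,j)$, $y\in B(x,r)\setminus\{x'\}$ and $0\le i\le j$ contributes at least $w^v$ to $Y(r',r',w)$. A center that was not discarded gives at least $c\,r^9t^{-6}$ triples. This also holds when $j=0$, since $r$ is then bounded. The expected number of these centers is thus at most
$$C\,n\,r^{-4}\,t^6\exp\big(-(1-\eta)\,t\,\beta_{r'}/\beta_r\big).$$
Either $r'=r$, or $r\ge3/\eta$ and $r'\le(1+\eta)r$. By \eqref{beta}, $\beta_{r'}/\beta_r\to1$ as $\eta\to0$, uniformly in $r$. The result follows.
\end{proof}

\section{Construction of exceptional balls}\label{slow}

We first build small plane trees whose quadrangulation has an exceptional ball around $v_\bullet$. We then move the root and the distinguished vertex so that this ball becomes sheltered. Finally, we show that the resulting trees occur in $\tr_n$.

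\subsection{Two estimates under $\bP$}

In a tree with root label $a\ge0$, a \textbf{stub} is a vertex of label $0$ with no strict ancestor of label $0$. Let $Z$ be the number of stubs. The \textbf{trunk} is obtained by deleting the strict descendants of the stubs. Under $\bP$, given the trunk, the subtrees at the stubs are independent with law $\bP$.

\begin{lem}\label{trunk}
Fix $\eta\in(0,1)$. For every large real $Z_0$, there is a root label $a$ such that, with $\bP$-probability at least $c/Z_0$, the following hold: $Z_0\le Z\le(1+\eta)Z_0$, the trunk has at most $CZ_0^2$ edges, and at least $cZ_0^2$ vertices precede the first stub in facial order.
\end{lem}

\begin{proof}
Let $s\ge0$ and $F_a:=2\,\bE[(\bar R_s/2)^Z]$. The sequences $(F_a)$ and $(\bar R_{a+s})$ both solve \eqref{eqR} with $w=1$, take values in $[0,2]$, agree at $0$ and tend to $2$. Their difference $D$ satisfies $|D_a|\le\frac13(|D_{a-1}|+|D_a|+|D_{a+1}|)$, so it vanishes by the maximum principle. It follows that, for $\lambda>0$,
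$$\bE\big[e^{-\lambda Z/a^2}\,\big|\,Z>0\big]\xrightarrow[a\to\infty]{}1-\big(1+\sqrt{2/\lambda}\big)^{-2}.$$
The limit is the Laplace transform of a probability on $(0,\infty)$. Take $\zeta>0$ in its support and $a:=\lfloor\sqrt{(1+\eta/2)Z_0/\zeta}\rfloor$. Since $\bP(Z>0)=\bar U_a$, the condition on $Z$ has probability at least $c_1a^{-2}$.

By \eqref{size}, $\bP(|\tau|>Ma^4)\le CM^{-1/2}a^{-2}$. Next, suppose that there is a stub and that at most $j$ vertices precede the first one, where $j\ge1$. Decompose the tree along the line from the root to the oldest ancestor of this stub with label $\lfloor a/2\rfloor$. The trees to the left of this line have at most $j$ edges in total, and the subtree at its end contains a label $0$. The probability of this event is therefore at most
$$e\;\bar U_{\lfloor a/2\rfloor}\;\EE\Big[\big(T(e^{-1/j})/2\big)^J\Big]\le Ca^{-2}\,e^{-c\,a\,j^{-1/4}},$$
where $J$ is the hitting time of $\lfloor a/2\rfloor$ by a simple Motzkin walk started at $a$. Take $j=a^4/M$. For $M$ large, both error probabilities are below $c_1a^{-2}/3$.
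\end{proof}

\begin{lem}\label{spike}
Fix $\eps\in(0,1)$ and let $p:=r+\lceil\eps r/2\rceil$. For $t$ large enough and all $r\ge1$, the following holds with $\bP$-probability at least $r^{-2}e^{-(1+\eps)t}$ for a tree with root label $p+1$: it contains a label $1$, $V(\tau)\le(1+\eps)\,v^-(r,t)$, and $|\tau|\le2v^-(r,t)$.
\end{lem}

\begin{proof}
It suffices to treat sequences $(r,t)$ along which $t\to\infty$ and $t/r\to a\in[0,\infty]$. If $a=\infty$, the path with labels $p+1,p,\dots,1$ is suitable, and its probability is $\frac12\,12^{-p}=e^{-o(t)}$.

Otherwise $r\to\infty$, and we use the G\"artner--Ellis lower bound in the following form. Let $\nu_i$ be finite measures on $\mathbb R_+$ and let $b_i\to\infty$. Assume that $b_i^{-1}\log\int e^{-\lambda b_iy}\,\nu_i(dy)\to-K(\lambda)$ for all $\lambda>0$, with $K$ differentiable. Then
\begin{equation}\label{ge}
\liminf_i\ b_i^{-1}\log\nu_i([0,y_0])\ge\lambda K'(\lambda)-K(\lambda)\qquad\text{whenever }y_0>K'(\lambda).
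\end{equation}
Indeed, by Chernoff's bound, the normalized measures $e^{-\lambda b_iy}\nu_i(dy)$ concentrate at $K'(\lambda)$.

Suppose that $0<a<\infty$. Take $b=r$, and let $\nu$ be the image under $|\tau|/r$ of the measure $r^2\bP$, restricted to trees containing a label $1$. By \eqref{bdg}, $K=(1+\eps/2)\,\vartheta^{-1}$. Choose $s>\varphi(a)$ such that $(1+\eps/2)s<(1+\eps)\varphi(a)$. Since $s>1$, there is $\kappa$ with $\vartheta'(\kappa)=1/s$. At $\lambda=\vartheta(\kappa)$, we have $K'(\lambda)=(1+\eps/2)s$ and, by the definition of $\varphi$,
$$K(\lambda)-\lambda K'(\lambda)=(1+\eps/2)\big(\kappa-s\,\vartheta(\kappa)\big)\le(1+\eps/2)\,a.$$
By \eqref{ge}, the trees that contain a label $1$ and have at most $(1+\eps)v^-(r,t)$ edges have probability at least $r^{-2}e^{-(1+\eps/2+o(1))t}$. They are suitable because $V(\tau)\le|\tau|$.

If $a=0$, take $b=t$ and the variable $t^3|\tau|/r^4$ instead. Now \eqref{bdg} gives $K(\lambda)=(1+\eps/2)(36\lambda)^{1/4}$. The same argument applies, with $\vartheta(\kappa)$, $a$ and $\varphi(a)$ replaced by $\kappa^4/36$, $1$ and $\sup_\kappa36(\kappa-1)/\kappa^4=243/64$.
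\end{proof}

\subsection{Grafting and rerooting}

Let $\cG^+$ be the set of trees $\tau$ with at most $t^Kr^4$ edges such that $\q(\tau)$ has an $r$-sheltered vertex $x$ with $\vol(x,r)\ge v^+(r,t)$. Define $\cG^-$ in the same way with $\vol(x,r)\le(1+\eps)v^-(r,t)$.

\begin{prop}\label{good}
For every $\eps\in(0,1)$, there is $K\ge1$ such that $\bP(\cG^\pm)\ge r^{-2}e^{-(1+2\eps)t}$ for $t$ large enough and all $r\ge1$.
\end{prop}

\begin{proof}
In both cases, we take a trunk as in Lemma~\ref{trunk} and shift the labels so that the stubs have a prescribed label $\ell_0$. We call $x$ the distinguished vertex of the resulting quadrangulation.

\smallskip
1) \emph{Large balls.} Let $\eta$ be small, $\ell_0:=2r+1$, $w:=e^{(1-\eta)\beta_r}$ and $R:=R_{\ell_0}(w)$. On trees with positive labels and root label $\ell_0$, consider the probability $\tilde\bP(\tau):=12^{-|\tau|}w^{V(\tau)}/R$. In this step, $c_0$ and $C_0$ denote constants that do not depend on $\eta$. By Lemma~\ref{plus} and \eqref{beta},
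\begin{equation}\label{near}
1-C_0\sqrt\eta\;r^{-2}\le R/2\le1.
\end{equation}
Since $\log R$ is convex in $\log w$ and $\bar U_{\ell_0}\ge1/(10r^2)$,
$$\tilde\bE[V]\ge\frac{\log R-\log\bar R_{\ell_0}}{\log w}\ge c_0\,r^2.$$
Moreover, $\tilde\bE[e^{\eta\beta_rV}-1]\le2/R-1\le Cr^{-2}$. Consequently, for $y\ge1$,
$$\tilde\bE[V]\le Cr^2,\qquad\tilde\bE[V^2]\le Cr^6,\qquad\tilde\bP(V>yr^4)\le Cr^{-2}e^{-cy}.$$
Take $Z_0:=(1+\eta)\,v^+(r,t)/\tilde\bE[V]$, so that $c\,tr^2\le Z_0\le C_0\,tr^2$. Let $Z_0\le Z\le(1+\eta)Z_0$, and let $\tau_1,\dots,\tau_Z$ be independent with law $\tilde\bP$. By Chebyshev's inequality, with probability at least $1-C/t$,
\begin{equation}\label{lln}
v^+(r,t)\le\sum_iV(\tau_i)\le(1+4\eta)\,v^+(r,t).
\end{equation}
Since $\tilde\bP\le2w^V\bP$, the bound \eqref{size} gives
$$\tilde\bP^{\otimes Z}\Big(\sum_i|\tau_i|\ge m\Big)\le\frac Zm\,\tilde\bE\big[|\tau|\wedge m\big]\le CZ\big(e^{Cy}m^{-1/2}+r^{-2}e^{-cy}\big).$$
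We let $y$ be a large multiple of $\log t$, and then $m:=t^{K-1}r^4$ with $K$ large. The right-hand side tends to $0$ as $t\to\infty$, uniformly in $r$.

We now return to $\bP^{\otimes Z}$ and use \eqref{near}. The probability that all labels are positive, that \eqref{lln} holds and that $\sum_i|\tau_i|<m$ is at least
$$\tfrac12\,(R/2)^Z\,w^{-(1+4\eta)v^+(r,t)}\ge\tfrac12\,e^{-(1+C_0\sqrt\eta)\,t}.$$
On this event, the minimal label lies in $[1,r]$. So $\vol(x,r)\ge v^+(r,t)$, and all labels in $B(x,r)$ are less than $\ell_0$. We choose $\eta$ so that $C_0\sqrt\eta\le\eps$.

\smallskip
2) \emph{Small balls.} Let $\ell_0:=p+1$ with $p$ as in Lemma~\ref{spike}, and let $Z_0:=\sqrt t\,r^2$. We require that one of the $Z$ subtrees be as in that lemma, and that all labels of the others exceed $r$. The second requirement has probability $(1-\bar U_{\ell_0-r})^{Z-1}\ge e^{-C\sqrt t}$. Given it, these other subtrees have at most $CZ^2$ edges in total with probability at least $1/2$, by \eqref{size}. The $Z$ choices of the special subtree give disjoint events, which compensates for the factor $1/Z_0$ of Lemma~\ref{trunk}. Here $x$ has a label at most $0$. So all labels in $B(x,r)$ are at most $r<\ell_0$, and $\vol(x,r)\le(1+\eps)v^-(r,t)$.

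\smallskip
3) In both cases, for $t$ large, we have found an event of $\bP$-probability at least $r^{-2}e^{-(1+3\eps/2)t}$ on which $|\tau|\le t^Kr^4$. Let $X$ be the set of vertices preceding the first stub, so that $|X|\ge2r^4$. By \eqref{dist}, any $z,z'\in X$ are within distance $\lab(z)+\lab(z')-2\ell_0$. A path from $z$ to $z'$ through a label less than $\ell_0$ is longer than this. Hence $\q(\tau)$ has the following property: it contains a ball of radius $r$ with the required volume, and a set $X$ of at least $2r^4$ vertices such that no geodesic between two of them meets this ball.

This property depends neither on the root nor on the distinguished vertex. Under $\bP$, given the underlying unrooted quadrangulation, the root edge and $v_\bullet$ are independent and uniform. The root vertex of the tree is the end of the root edge that is farther from $v_\bullet$, and every vertex other than $v_\bullet$ is the farther end of some edge. So the root vertex and $v_\bullet$ both belong to $X$ with conditional probability at least
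$$\frac{|X|\,(|X|-1)}{2|\tau|\,(|\tau|+2)}\ge c\,t^{-2K}.$$
When they do, the center of the ball is $r$-sheltered.
\end{proof}

\subsection{Occurrences in the $g$-tree}

\begin{prop}\label{lower}
Fix $A\ge1$ and $\eps\in(0,1)$. For $t$ large enough and all $n$ and $r$, the following holds on $\Sigma_A$, outside an event of probability at most $Cnr^{-4}\exp(-e^{\eps t})$. Any $D:=\lceil r^4e^{(1+4\eps)t}\rceil$ consecutive terms of the facial sequence of $\tr_n$ include a vertex with $\vol(x,r)\ge v^+(r,t)$ and a vertex with $\vol(x,r)\le(1+\eps)v^-(r,t)$.
\end{prop}

\begin{proof}
We may assume that $D\le2n+1$. Let $\cG$ be $\cG^+$ or $\cG^-$. By Lemma~\ref{local}, it suffices to find occurrences of trees of $\cG$. We write contours as words in four letters: one down step, and three up steps that record the label increment.

Consider first independent letters, with probabilities $\frac12,\frac16,\frac16,\frac16$. The excursions above the running minimum code independent trees of law $\bP$. With probability at least $c$, at least $r^2$ of them start by time $r^4$. Let $\pi$ be the probability that a tree of $\cG$ starts by that time. Summing over the index of the first such tree gives $\pi\ge r^2\,\bP(\cG)\,(c-\pi)$. So $\pi\ge c\,e^{-(1+2\eps)t}$ by Proposition~\ref{good}. Such a tree ends by time $3t^Kr^4$. Fix a small $c_1>0$. Cutting a word of length $\lfloor c_1D\rfloor$ into blocks of $\lceil3t^Kr^4\rceil$ letters, we see that it contains no tree of $\cG$ with probability at most $\exp(-e^{\eps t})$, for $t$ large.

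Now condition on the parameters $(m,\sigma)$ of the forests, assuming that $\Sigma_A$ holds. Apply a uniform cyclic shift to the word of each forest. By the cycle lemma, the result is distributed as $2m+\sigma$ independent letters conditioned to have total height $-\sigma$. Cut it into windows of length $\lfloor c_1D\rfloor$, which is at most $(2m+\sigma)/2$ if $c_1$ is small. By the local limit theorem, the law of a window has density at most $C$ with respect to that of independent letters.

There are at most $Cnr^{-4}$ windows. Outside an event of the stated probability, each of them therefore contains a tree of $\cG$. As the number of forests is bounded, any $D$ consecutive terms of the facial sequence cover a whole window when $c_1$ is small.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{cont}}\label{sproof}

\subsection{Proof of Theorem \ref{main}}

Fix a small $\eps>0$, and then $A$ such that $\PP(\Omega_A\cap\Sigma_A)\ge1-\eps/2$ for large $n$. Consider the radii $r\le2\delta N$ of the form $\lfloor(1+\eps)^i\rfloor$. For each of them, apply Proposition~\ref{upper} with $t=(1+2\eps)L$, and Proposition~\ref{lower} with $t=(1-4\eps)L$, for which $D\le n$. Both apply if $\delta$ is small. On $\Omega_A\cap\Sigma_A$, outside an event of probability at most $Ce^{-\eps L/2}$,
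\begin{gather*}
v^+\big(r,(1-4\eps)L\big)\le\max_x\vol(x,r)\le v^+\big(r,(1+2\eps)L\big),\\
(1-\eps)\,v^-\big(r,(1+2\eps)L\big)\le\min_x\vol(x,r)\le(1+\eps)\,v^-\big(r,(1-4\eps)L\big).
\end{gather*}
The sum of the error probabilities over these radii is at most $C\delta^{2\eps}$, which is below $\eps/2$ for small $\delta$.

Any other radius $r\le\delta N$ lies between two of ours, which are at least of order $1/\eps$ and have ratio $1+O(\eps)$. Volumes are monotone in $r$. By \eqref{phi}, $\log\varphi(a)$ is a uniformly continuous function of $\log a$. Together with \eqref{beta}, this shows that the resulting bounds differ from $v^\pm(r,L)$ by factors that tend to $1$ as $\eps\to0$, uniformly in $r$. \qed

\subsection{Extremal balls of the Brownian surface}

By Skorokhod's theorem, we assume that \eqref{ghp} holds almost surely. With probability at least $1-\eps$, the conclusion of Theorem~\ref{main} holds for infinitely many $n$. For fixed $\rho$ and $r=\lfloor\gamma\rho N\rfloor$, we have $L\to4\log(1/\gamma\rho)$. For fixed $t$, \eqref{beta} and \eqref{phi} give
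\begin{equation}\label{scal}
\frac{v^+(r,t)}n\to\frac8{9\beta_*}\,\rho^4\,t,\qquad\frac{v^-(r,t)}n\to\frac{27}8\,\rho^4\,t^{-3}.
\end{equation}
At $t=4\alpha\log(1/\rho)$, these limits are $\alpha\,h_+(\rho)$ and $\alpha^{-3}h_-(\rho)$.

By \eqref{ghp}, each extremal volume of $S$ at radius $\rho$ lies between the limit points of the rescaled discrete ones at any radii $\rho'<\rho<\rho''$. Letting $\rho',\rho''\to\rho$, then $\rho\to0$, and finally $\eps\to0$, we obtain \eqref{levy}.

\subsection{Hausdorff dimension of the sets of thick and thin points}

Let $E$ be either of the two sets of Theorem~\ref{cont}.

\subsubsection*{Upper bound}

Fix $\alpha'<\alpha$. Call $x$ exceptional at scale $\rho$ if $\mu(B(x,\rho))\ge\alpha'h_+(\rho)$, for the first set, or if $\mu(B(x,\rho))\le\alpha'^{-3}h_-(\rho)$, for the second one. Let $\cN_\rho$ be the largest number of such points at mutual distances greater than $2\rho$.

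Apply Proposition~\ref{upper} with $t=4(1-5\eps)\alpha'\log(1/\rho)$ and $r=\lfloor(1\pm\eps)\gamma\rho N\rfloor$, with the sign $+$ for the first set and $-$ for the second one. By \eqref{ghp}, \eqref{scal} and Fatou's lemma, for small $\rho$,
$$\EE\big[\cN_\rho\,;\ \Omega_A\text{ holds for all large }n\big]\le C\rho^{-4+4(1-6\eps)\alpha'}.$$
By (d), the event in this expectation almost surely holds for some $A$. So, for $\lambda\in(0,1)$ and $s>4-4(1-6\eps)\alpha'$, we have $\sum_i\cN_{\lambda^i}\lambda^{is}<\infty$ almost surely.

If $\lambda$ is close to $1$, every point of $E$ is exceptional at infinitely many scales $\lambda^i$. The points that are exceptional at scale $\rho$ are covered by $\cN_\rho$ balls of radius $2\rho$. Hence $\dim_HE\le s$, and therefore $\dim_HE\le4(1-\alpha)$.

\subsubsection*{Lower bound}

Fix $0<b<1-\alpha$. Choose $\alpha'>\alpha$ and $\eps>0$ such that $b<b':=1-(1+4\eps)\alpha'$ and $(1+\eps)\alpha'^{-3}\le\alpha^{-3}$. For $\rho=2^{-i}$, apply Proposition~\ref{lower} with $r=\lfloor\gamma\rho N\rfloor$ and $t=4\alpha'\log(1/\rho)$, whenever $r\ge1$. The error probabilities are summable in $i$, uniformly in $n$, and $D\le Cn\rho^{4b'}$. Fact (c) and \eqref{dist} bound the diameter of any $D$ consecutive vertices.

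Passing to the limit, we find that almost surely, for all small dyadic $\rho$, every point of $S$ is within distance $\rho^b$ of a \emph{$\rho$-good} point $y$. For the first set, this means that $\mu(B(y,\rho))\ge\alpha h_+(\rho)$. For the second one, it means that the open ball of center $y$ and radius $\rho$ has volume at most $\alpha^{-3}h_-(\rho)$.

We conclude with the usual Cantor set construction. Fix $0<s<4b$ and a small $\eta>0$ such that $s<b(4-\eta)$. By \eqref{levy}, every ball of small radius $u$ has volume between $u^{4+\eta}$ and $u^{4-\eta}$. We define generations of balls, those of generation $i$ having radius $a_i$ and a mass $\nu\le a_i^s$. The first generation consists of one small ball, with a positive mass.

Let $B(z,a_{i-1})$ belong to generation $i-1$. Let $\rho_i$ be a small dyadic number and $a_i:=\rho_i/i$. Take a maximal $6\rho_i^b$-separated subset of $B(z,a_{i-1}/2)$, and partition this half ball into Borel cells, each within distance $6\rho_i^b$ of its own point of the subset. Within distance $\rho_i^b$ of each point of the subset, choose a $\rho_i$-good point $y$. The balls $B(y,a_i)$ are the children of $B(z,a_{i-1})$, and they share its mass in proportion to the volumes of their cells. If $\rho_i$ is small enough, the balls of generation $i$ lie inside their parents, are at mutual distances at least $2\rho_i^b$, and have mass at most $a_i^s$.

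The masses define a nonzero measure $\nu$ on the intersection of the generations. This intersection is contained in $E$ because $a_i=o(\rho_i)$. Consider a ball of radius $u\in[a_i,a_{i-1}]$. It meets at most one ball of generation $i-1$. If $u<\rho_i^b$, it meets at most one ball of generation $i$, and its mass is at most $u^s$. Otherwise, the cells of the children that it meets lie in the concentric ball of radius $9u$. Its mass is then at most
$$C\,a_{i-1}^s\,\frac{u^{4-\eta}}{a_{i-1}^{4+\eta}}\le C\,u^{s-2\eta}.$$
By the mass distribution principle, $\dim_HE\ge s-2\eta$. Letting $\eta\to0$, $s\to4b$ and $b\to1-\alpha$ completes the proof of Theorem~\ref{cont}. \qed

\section{An expression of the constant $\beta_*$}\label{sbeta}

We first check that $\beta_r$ is well defined. By induction, $u_j$ and $u_j-u_{j-1}$ are continuous and strictly increasing functions of $w$ for $j\ge1$, and they vanish at $w=1$. We have $u_1=3(w-1)$. For $r\ge2$, the function $u_r$ is defined on $[1,e^{\beta_{r-1}})$ and tends to infinity at the right end. So it takes the value $1$ exactly once.

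Fix $\theta>0$ and let $w=1+\theta r^{-4}$. The sequence $y_j:=r^2u_j$ satisfies
$$r^2\Delta y_j=\frac{3\,(y_j^2+\theta)}{1-y_j/r^2}.$$
This is an Euler scheme with step $1/r$ for the equation $y''=3y^2+3\theta$, with $y(0)=y'(0)=0$. The solution satisfies $y'^2=2y^3+6\theta y$, so it explodes at time
$$s_\theta=\int_0^\infty\frac{dy}{\sqrt{2y^3+6\theta y}}=\frac1{\sqrt2\,(3\theta)^{1/4}}\cdot\frac{\Gamma(1/4)^2}{2\sqrt\pi}=\Big(\frac{\beta_*}\theta\Big)^{1/4}.$$
For $s<s_\theta$ and $j=\lfloor sr\rfloor$, we have $r^2u_j\to y(s)$ and $r^3(u_j-u_{j-1})\to y'(s)$ as $r\to\infty$.

If $\theta<\beta_*$, then $s_\theta>1$ and $u_r=O(r^{-2})$. So $w<e^{\beta_r}$ for large $r$.

If $\theta>\beta_*$, then $s_\theta<1$. We compare $u_j$ with $\bar U_{r-j}$, which satisfies the recurrence in \eqref{rec} with $w=1$ and equals $1$ at $j=r$. For $j\le s_\theta r$, this sequence is at most $Cr^{-2}$ and its increments are at most $Cr^{-3}$. Choose $s<s_\theta$ such that $y(s)>C$ and $y'(s)>C$. For large $r$, the principle (C2), started at $j=\lfloor sr\rfloor$, shows that $u_j\ge1$ for some $j\le r$. So $w\ge e^{\beta_r}$.

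Hence $r^4(e^{\beta_r}-1)\to\beta_*$, which is \eqref{beta}.

\begin{thebibliography}{99}

\bibitem{AKKM} S.~Andres, N.~Kajino, K.~Kavvadias and J.~Miller. Two-sided heat kernel bounds for $\sqrt{8/3}$-Liouville Brownian motion. arXiv:2507.13269.

\bibitem{Bet} J.~Bettinelli. Scaling limits for random quadrangulations of positive genus. \emph{Electron. J. Probab.}, 15, 2010.

\bibitem{BM} J.~Bettinelli and G.~Miermont. Compact Brownian surfaces II. Orientable surfaces. arXiv:2212.12511.

\bibitem{BDG} J.~Bouttier, P.~Di Francesco and E.~Guitter. Geodesic distance in planar graphs. \emph{Nuclear Phys. B}, 663, 2003.

\bibitem{CMS} G.~Chapuy, M.~Marcus and G.~Schaeffer. A bijection for rooted maps on orientable surfaces. \emph{SIAM J. Discrete Math.}, 23, 2009.

\bibitem{DPRZ} A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni. Thick points for spatial Brownian motion: multifractal analysis of occupation measure. \emph{Ann. Probab.}, 28, 2000.

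\bibitem{GW} Z.~Gao and N.~C.~Wormald. The distribution of the maximum vertex degree in random planar maps. \emph{J. Combin. Theory Ser. A}, 89, 2000.

\bibitem{LG07} J.-F.~Le Gall. The topological structure of scaling limits of large planar maps. \emph{Invent. Math.}, 169, 2007.

\bibitem{LG10} J.-F.~Le Gall. Geodesics in large planar maps and in the Brownian map. \emph{Acta Math.}, 205, 2010.

\bibitem{LG13} J.-F.~Le Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.}, 41, 2013.

\bibitem{LG22} J.-F.~Le Gall. The volume measure of the Brownian sphere is a Hausdorff measure. \emph{Electron. J. Probab.}, 27, 2022.

\bibitem{Mi09} G.~Miermont. Tessellations of random maps of arbitrary genus. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 42, 2009.

\bibitem{Mi13} G.~Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.}, 210, 2013.

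\end{thebibliography}

\end{document}
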